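# Transition Matrix Monte Carlo with Negative Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a transition matrix algorithm in which the measured violation of detailed balance acts on the walker as a restoring force. It converges almost surely for every finite model with symmetric, irreducible moves. Its asymptotic variance is the smallest that any regular estimator can extract from the histogram and transition matrix of a run with *exact* multi-canonical weights. This variance lies strictly below that of the optimally tuned Wang–Landau method, and we compute the difference. The flat histogram algorithm of Wang and Swendsen contains the same force with the opposite sign. We prove that it can converge to a wrong answer, and that on the $L\times L$ Ising lattice its mean error decays no faster than $t^{-CL^{-2/3}}$.

PACS numbers: 02.70.Tt, 05.10.Ln, 05.50.+q.

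Keywords: density of states, flat histogram, variance reduction.

## 1 Introduction

A simulation that yields the density of states gives the thermodynamics of a model at all temperatures. Its weights depend on the unknown answer, so they must be learned during the run. One then has to ask whether the learning converges, and how large an error it leaves.

For methods based on the histogram, such as the multi-canonical [1] and Wang–Landau [2,3] methods, both questions have been answered. Convergence theorems are available, and the optimal asymptotic variance is known [4–6]. Less is known about methods that count the possible moves out of each state [7–9]. Wang and Swendsen [9] found these more accurate in their tests. They left open the convergence of their self-consistent "algorithm 0", and observed that it deteriorates on large lattices. Other schemes derive multi-canonical weights from the transition matrix [10], or combine it with Wang–Landau sampling [11]. We know of no optimality theorem for any of them.

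An estimated transition matrix is slightly inconsistent around closed cycles of energy levels. Algorithm 0 amplifies this inconsistency, while multi-canonical weights ignore it. Here we drive it to zero. By the fluctuation–dissipation relation, doing so also removes all the error that is correlated with it.

Section 2 defines the algorithm and develops its linear response. Section 3 gives the results, and Section 4 relates them to earlier work. The longer proofs are in the Appendices. All results are analytic.

## 2 Formalism

### 2.1 Transition matrix

Let $\Omega$ be a finite set of states, with moves proposed by a symmetric, irreducible stochastic matrix $Q(\sigma,\sigma')$. Energy level $i$ contains $n_i$ states, and $S_i=\ln n_i$. Let $q_j(\sigma)$ be the probability of proposing a move from $\sigma$ into level $j$. The infinite-temperature transition matrix is the microcanonical average $T_{ij}=\langle q_j\rangle_i$. Symmetry of $Q$ gives the broad histogram equation [7], $n_iT_{ij}=n_jT_{ji}$. Thus, for adjacent levels,

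$$\theta_{ij}\equiv\ln(T_{ij}/T_{ji})=S_j-S_i. \tag{1}$$

Fix a target histogram $h_i>0$ with $\sum_i h_i=1$. It may be flat, or optimized as in [12]. The *exact chain* has acceptance rates and stationary distribution

$$a^*_{ij}=\min\Bigl(1,\frac{h_jn_i}{h_in_j}\Bigr),\qquad \pi(\sigma)=\frac{h_i}{n_i}\quad(\sigma\text{ in level }i).$$

We exclude the trivial case of constant $\pi$.

Time $t$ counts attempted moves. Unless we specify unit steps, attempts occur on a Poisson clock of rate one, as in kinetic Monte Carlo [13]. The histogram $H_i$ is the time spent in level $i$, and $\hat T_{ij}$ is the average of $q_j$ over that time. These tables are never reset.

### 2.2 Feedback dynamics

Put $\hat\theta_{ij}=\ln(\hat T_{ij}/\hat T_{ji})$. We define $\hat S$, up to a constant, and the residual $r$ by minimizing

$$\sum_{i<j}\hat c_{ij}\,r_{ij}^2,\qquad r_{ij}=\hat\theta_{ij}-(\hat S_j-\hat S_i),\qquad \hat c_{ij}=\min(h_i\hat T_{ij},h_j\hat T_{ji}). \tag{2}$$

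The sum runs over pairs for which both entries are positive. The residual vanishes exactly when the product of $\hat T$ around every cycle is the same in both directions. For triangles, this is the $TTT$ identity of [9].

The run is divided into stages $k^4\le t<(k+1)^4$, $k=0,1,\dots$. Stage $k$ proceeds as follows.

1. Solve (2), with $\min\hat S=0$ on each connected group of levels. Unvisited levels get $\hat S_i=0$, and pairs absent from the sum get $r_{ij}=0$.
2. Set $\tilde S_i=\min(\hat S_i,\ln|\Omega|)$.
3. For the whole stage, accept moves with probability

$$a_{ij}=\min\Bigl(1,\frac{h_j}{h_i}\,e^{\tilde S_i-\tilde S_j+F_{ij}}\Bigr),\qquad F_{ij}=\frac{k^{3/4}\,r_{ij}}{1+k^2\|r\|_\infty}. \tag{3}$$

The work per attempt is that of the usual transition matrix method, and only about $t^{1/4}$ fits are needed.

For comparison, algorithm 0 accepts with probability

$$\min(1,\hat T_{ji}/\hat T_{ij})=\min\bigl(1,e^{\hat S_i-\hat S_j-r_{ij}}\bigr). \tag{4}$$

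It therefore corresponds to $F=-r$, while multi-canonical sampling corresponds to $F=0$.

### 2.3 Forces and projections

Write $\langle f,g\rangle=\sum_\sigma\pi fg$. A *level function* depends only on the energy. We denote by $f^\circ$ the function $f$ minus its average within each level. Let $\mathcal L$ be the generator of the exact chain, and let $\mathcal R=(-\mathcal L)^{-1}$ on functions of mean zero.

A *force* is an antisymmetric function $\xi(\sigma,\sigma')$ on the allowed moves. With the symmetric weights $w(\sigma,\sigma')=\pi(\sigma)Q(\sigma,\sigma')a^*_{ij}$, define

$$(\xi,\xi')=\tfrac12\sum_{\sigma,\sigma'}w\,\xi\,\xi',\qquad \nabla\phi(\sigma,\sigma')=\phi(\sigma')-\phi(\sigma).$$

Let $D$ be the adjoint of $\nabla$, so that $D\nabla=-\mathcal L$. We need four spaces of forces:

- $\mathcal G$, the gradients;
- $\mathcal K$, the forces that depend only on the initial and final levels;
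- $\mathcal G_0\subset\mathcal G\cap\mathcal K$, the gradients of level functions;
- $\mathcal C$, the orthogonal complement of $\mathcal G_0$ in $\mathcal K$.

Their orthogonal projections are $P_{\mathcal G}=\nabla\mathcal RD$, $P_{\mathcal K}$, $P_0$ and $P_{\mathcal C}$. The projection $P_{\mathcal K}$ averages over all moves from $i$ to $j$, with weights $Q$. On $\mathcal K$, the squared norm is $\sum_{i<j}c_{ij}\xi_{ij}^2$, where $c_{ij}=\min(h_iT_{ij},h_jT_{ji})$. The operator

$$\Lambda=P_{\mathcal C}P_{\mathcal G}P_{\mathcal C}$$

is symmetric, with eigenvalues in $[0,1]$.

### 2.4 Linear response

Write the fraction of time spent in $\sigma$ as $\pi(\sigma)(1+u(\sigma))$. Then $\hat T_{ij}=T_{ij}+\langle u^\circ q_j\rangle_i+O(|u|^2)$. To first order, $\hat\theta_{ij}-\theta_{ij}$ is therefore the average of $u^\circ(\sigma)-u^\circ(\sigma')$ over moves from $i$ to $j$:

$$\hat\theta-\theta=-P_{\mathcal K}\nabla u^\circ+O(|u|^2). \tag{5}$$

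Since $\hat c=c+O(|u|)$, the fit (2) splits this error into

$$\nabla(\hat S-S)=-P_0\nabla u^\circ+O(|u|^2),\qquad r=-y+O(|u|^2),\qquad y\equiv P_{\mathcal C}\nabla u. \tag{6}$$

Next, multiply the ratio in $a^*_{ij}$ by $e^{\xi_{ij}}$, where $\xi\in\mathcal K$ is small. The new rates have the form $a^*_{ij}e^{\xi_{ij}/2+\zeta_{ij}}$, with $\zeta$ symmetric and $O(|\xi|)$. Their stationary distribution is $\pi(1+v)$ with $v=O(|\xi|)$. The net current on a move is $w(\xi-\nabla v)+O(|\xi|^2)$. Its divergence vanishes, so

$$v=\mathcal RD\xi+O(|\xi|^2). \tag{7}$$

For the exact chain, time averages of mean-zero functions obey a central limit theorem with covariance $\operatorname{cov}(f,g)=2\langle f,\mathcal Rg\rangle$. We write $\operatorname{var}(f)=\operatorname{cov}(f,f)$. Equation (7) now becomes the fluctuation–dissipation relation

$$\langle f,v\rangle=\tfrac12\operatorname{cov}(f,D\xi)+O(|\xi|^2). \tag{8}$$

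We shall also use

$$\operatorname{cov}(f,\mathcal L\phi)=-2\langle f,\phi\rangle=0\quad\text{if }f=f^\circ\text{ and }\phi\text{ is a level function}. \tag{9}$$

For $z\in\mathcal C$, the function $Dz$ is orthogonal to all level functions, so $Dz=(Dz)^\circ$.

## 3 Rate of Convergence

### 3.1 Feedback algorithm

Consider any combination $b\cdot S=\sum_ib_iS_i$ with $b\ne0$ and $\sum_ib_i=0$, such as an entropy difference. Let $g_b$ be the level function $b_i/h_i$. Let $\phi_b$ be the level function, unique up to a constant, for which $-\mathcal L\phi_b$ has level averages $g_b$. Then $(\nabla\phi_b,\nabla s)=b\cdot s$ for every level function $s$, and (6) gives

$$b\cdot(\hat S-S)=\langle f_b,u\rangle+O(|u|^2),\qquad f_b=(\mathcal L\phi_b)^\circ=g_b+\mathcal L\phi_b. \tag{10}$$

Define

$$V_0=\operatorname{var}(f_b),\qquad V_*=\min_{z\in\mathcal C}\operatorname{var}(f_b-Dz).$$

Let $z_b$ be a minimizer, and put $f_*=f_b-Dz_b$.

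**Result 1.** *For every model, target histogram and initial state, the feedback algorithm satisfies, as $t=k^4\to\infty$,*

$$\hat T\to T,\qquad H/t\to h,\qquad \sqrt t\;r\to0\qquad\textit{almost surely}.$$

*Moreover, $\sqrt t\;b\cdot(\hat S-S)$ converges in distribution to a centered Gaussian of variance $V_*$. If $F$ is set to zero, the first two limits still hold and the variance is $V_0$.*

The proof is in Appendix B, and rests on the following observation. By minimality, $f_*$ is uncorrelated with $D\xi$ for $\xi\in\mathcal C$. By (9), the same holds for $\xi\in\mathcal G_0$. Hence (8) gives

$$\langle f_*,v\rangle=O(|\xi|^2)\qquad\text{for all }\xi\in\mathcal K. \tag{11}$$

To first order, the error (10) equals $\langle f_*,u\rangle+(z_b,y)$. The feedback removes the second term and leaves the first undisturbed. The algorithm never computes $z_b$, and one run serves all $b$.

### 3.2 Optimality

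Suppose a competitor is given the exact weights for free and runs the exact chain. Call an estimator $\Phi(\hat T,H/t)$ *regular* if it is differentiable at $(T,h)$ and exact on nearby consistent data. The latter means that $\Phi(T',h')=\ln n'$, up to a constant, whenever $T'$ is stochastic with the support of $T$, $n'_iT'_{ij}=n'_jT'_{ji}$, and $h'_i\propto n'_ih_i/n_i$. Examples are histogram reweighting, recursion along adjacent levels, the eigenvector method, and least squares with any fixed positive weights.

Let $V_H$ be the asymptotic variance of histogram reweighting for the exact chain with unit steps. Let $\bar T$ be the stochastic matrix with off-diagonal entries $T_{ij}a^*_{ij}$.

**Result 2.** *Every regular estimator of $b\cdot S$ has asymptotic variance at least $V_*$. Furthermore,*

$$V_0=V_*+\operatorname{var}(Dz_b),\qquad V_H=V_0+V_{\rm walk},\qquad V_{\rm walk}=\Bigl\langle g_b,\frac{1+\bar T}{1-\bar T}\,g_b\Bigr\rangle>0. \tag{12}$$

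*Thus $V_*\le V_0<V_H$ for every model and every $b$.*

To prove the lower bound, perform the fit (2) with the constant weights $c$. Data are consistent precisely when $r=0$ and $\ln(h'_in_i/h_i)-\hat S_i$ is independent of $i$. These smooth constraints have independent differentials. Indeed, multiplying $T_{ij}$ by $e^{z_{ij}/2}$ and renormalizing the rows produces any residual $z\in\mathcal C$, and $h'$ can be varied separately.

The difference $b\cdot(\Phi-\hat S)$ vanishes on consistent data, so its differential is a linear combination of those of the constraints. By (6) and (10), the error of $\Phi$ is

$$\langle f_b-Dz+\mathcal L\phi,\,u\rangle+o(|u|)$$

for some $z\in\mathcal C$ and some level function $\phi$. By (9), its asymptotic variance is $\operatorname{var}(f_b-Dz)+\operatorname{var}(\mathcal L\phi)\ge V_*$.

The first identity in (12) expresses the orthogonality of $f_*$ and $Dz_b$. For the second, the histogram error is $\langle g_b,u\rangle$ to first order. With unit steps, its variance is $V_H=\operatorname{var}(g_b)-\langle g_b,g_b\rangle$. Equations (9) and (10) give

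$$\operatorname{var}(g_b)=V_0+\operatorname{var}(\mathcal L\phi_b)=V_0+2\langle g_b,\phi_b\rangle.$$

Since $(1-\bar T)\phi_b=g_b$, the identity follows. The matrix $\bar T$ is reversible and irreducible, and it has a positive diagonal entry because some moves can be rejected. Its nontrivial eigenvalues therefore lie in $(-1,1)$, and $V_{\rm walk}>0$.

The gain from feedback can be an arbitrarily large factor. Let level 0 contain two states, and levels 1 and 2 one state each. Let the two states of level 0 have $(q_1,q_2)=(\frac18,\frac18)$ and $(\frac28,\frac38)$. Take $T_{12}=\frac18$, and put the remaining probability on the diagonal of $Q$. Suppose the second state's share of the time in level 0 is off by $\delta$. The direct estimate of $S_1-S_0$ is then off by $2\delta/3$ to first order, and the estimate through level 2 by $\delta$. A fit with positive weights takes a convex combination of the two, and so has positive variance. Three times the first minus twice the second is a regular estimator with no first-order error. Hence $V_*=0$.

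### 3.3 Original flat histogram algorithm

We now take algorithm 0 as defined in [9]. It uses unit steps, flat $h$, and the rates (4), updated after every attempt. A rate is set to one while $\hat T_{ji}$ is zero or undefined. The error is measured by $\epsilon_T=\sum_{i,j}|\hat T_{ij}-T_{ij}|$.

The relevant exponent is

$$\mu=1-\lambda_{\max}(\Lambda)=\min_{\xi\in\mathcal K\setminus\mathcal G_0}\frac{\operatorname{dist}(\xi,\mathcal G)^2}{\operatorname{dist}(\xi,\mathcal G_0)^2}, \tag{13}$$

with $\mu=1$ if $\mathcal C=\{0\}$. It is small when some force circulates among the levels but is nearly a gradient among the states. Such a force biases the sample, and the biased sample reproduces the force.

**Result 3.**

*(a) If $0<\mu<\frac12$, then on an event of positive probability, $t^\mu\epsilon_T$ and $t^\mu\|r\|$ eventually stay between two positive constants. In particular, the mean of $\epsilon_T$ is at least $c\,t^{-\mu}$ for large $t$.*

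*(b) There is a three-spin Ising model for which, with positive probability, $\hat T$ converges to a limit other than $T$.*

*(c) For the periodic $L\times L$ Ising ferromagnet with single-spin flips, $0<\mu\le CL^{-2/3}$ for all sufficiently large even $L$. The constant $C$ does not depend on $L$.*

These statements are proved in Appendices C, D and E. They agree qualitatively with the $N$-fold-way data appended to the preprint of [9]. For $L=50$, the error in the density of states reported there falls only from 0.23 to 0.16 between $10^5$ and $10^8$ sweeps. The force constructed in Appendix E sits near the end of the spectrum, where [8,9] found large violations of detailed balance.

## 4 Connections with Other Methods

### 4.1 Wang–Landau method

With decreasing modification factors, the Wang–Landau method is a stochastic approximation. Under the hypotheses of the central limit theorems in [4–6], the best variance obtained by tuning the gain or averaging the iterates is that of the histogram with exact weights, namely $V_H$. Our proofs do not depend on this fact, but it makes (12) a comparison with the optimally tuned method for the same moves.

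The term $V_{\rm walk}$ is the histogram variance of the energy transition matrix dynamics of [9], in which the state is redrawn within its level before every move. That dynamics cannot be simulated efficiently, but it determines exactly how much is gained by counting moves.

For example, take the flat ensemble of the square lattice with $N=L^2$ spins and $L$ even, and let $b\cdot S$ be the entropy difference between $E=0$ and the ground state. Apply the Cauchy–Schwarz bound $\langle g_b,\phi_b\rangle\ge(b\cdot s)^2/\|\nabla s\|^2$ with $s=E/4J$. Here $b\cdot s=N/2$ and $\|\nabla s\|^2\le2$, so $V_{\rm walk}\ge N^2/4-2N$.

### 4.2 Transition matrix methods

Deriving weights from an estimated transition matrix goes back to [10], and least-squares solutions are used in [9,11]. The case $F=0$ belongs to this family, and for it our contribution is the convergence theorem and the identity (12). The two-stage procedure of [9] aims to reproduce the exact chain. Result 2 shows that, even if it succeeded at no cost, no regular analysis of that chain would improve on (3).

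With feedback, the choice of fit also stops mattering. Recursion along a path, or least squares with other fixed weights, differs from $\hat S$ by a linear function of $r=o(t^{-1/2})$. All these estimates then have variance $V_*$.

### 4.3 Control variates and self-repellent walks

Functions of the form $\mathcal L\phi$ are standard control variates [14], and their optimal use for reversible chains was studied by Dellaportas and Kontoyiannis [15]. Our lower bound follows the reasoning of the generalized method of moments [16]. That method could also reach $V_*$, but it would need the full long-time covariance matrix of $\hat\theta$.

Variance reduction by negative feedback is known from self-repellent walks [17], which store the visits to every state. Closest to our scheme is score-repellent Monte Carlo [18], which tilts the target distribution by the running average of a statistic with mean zero. We instead apply a nonconservative force to the moves, chosen so that (8) identifies its response with the covariance.

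The use of cycle forces follows Schnakenberg [19]. The threshold $\mu=\frac12$ and the possibility of random limits are familiar from Pólya urns [20].

## 5 Generalization and Some Comments

The moves between two levels can be divided into finer classes, for example by more distant neighbors of the flipped spin, provided reversal maps classes to classes. One keeps a table entry, a residual and a force for each class. The proof of Result 1 is unchanged, and so is $f_b$. Since $\mathcal C$ is larger, $V_*$ can only decrease.

The results are asymptotic in $t$ for a fixed model. We do not bound the initial transient, or estimate $V_0-V_*$ for large lattices. The lower bound concerns the Poisson clock, since with unit steps each $\operatorname{var}(f)$ is reduced by $\langle f,f\rangle$. It does not cover prior information such as $S(E)=S(-E)$, or different dynamics such as lifted tempering [21]. We also leave open whether algorithm 0 converges almost surely whenever $\mu>0$.

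## 6 Conclusion

The $TTT$ residual of an estimated transition matrix carries information about the error in the density of states. The original flat histogram rates reinforce this residual, which can make convergence arbitrarily slow or lead to a wrong limit. Reversing its sign, with the gain in (3), gives a single run that always converges. Its variance is optimal among regular estimators and strictly smaller than that of the histogram methods.

## Appendices

Below, $c$ and $C$ denote positive constants whose values may change from line to line.

### A Averaging with changing rates

We use the Poisson equation method [22]. Suppose the acceptance rates are piecewise constant, determined by the past, and confined to $[a_0,1]$ with $a_0>0$. Let $\mathcal L_s$ be the generator in force at time $s$, with stationary distribution $\pi_s=\pi(1+v_s)$.

For a function $f$, solve $-\mathcal L_s\phi_s=f-\pi_s(f)$ with $\pi_s(\phi_s)=0$. By irreducibility, $\pi_s$ and $\phi_s$ are smooth functions of the rates on a compact set, so they are bounded and Lipschitz. Apply Dynkin's formula to $\phi_s(\sigma_s)$ between updates, and add the changes of $\phi_s$ at the updates. Taking for $f$ the indicator of each state, we obtain

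$$t'u_{t'}-tu_t=\int_t^{t'}v_s\,ds+M_{t'}-M_t+O(1+\mathrm{TV}). \tag{A.1}$$

Here TV is the total variation of the rates on $[t,t']$. The martingale $M$ has bounded jumps, and its predictable quadratic variation grows at a bounded rate. The same derivation holds for unit steps, with sums in place of integrals. By Bernstein's inequality for martingales [23],

$$\Pr\bigl(|M_{t'}-M_t|>x\bigr)\le C\exp\Bigl(-\frac{c\,x^2}{t'-t+x}\Bigr). \tag{A.2}$$

### B Convergence of the feedback algorithm

A subscript $k$ refers to the start of stage $k$, whose length is $\ell_k\sim4k^3$. The rates (3) are uniformly bounded below, and $\mathrm{TV}=O(k)$ up to stage $k$. By (A.2) and the Borel–Cantelli lemma, almost surely $M_{k^4}=O(k^2\ln k)$, and the increment of $M$ over stage $k$ is $O(k^{3/2}\ln k)$. The estimates below hold almost surely for large $k$.

*Consistency.* Whatever the past, the probability of spending half of the next unit of time in a given state is bounded below. By the martingale strong law, every state has positive lower frequency. In particular, the fit eventually includes all adjacent pairs of levels.

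If $F$ were zero, the stationary distribution would be constant within each level, whatever the value of $\tilde S$. Since $\|F_k\|_\infty\le k^{-5/4}$, Lipschitz continuity gives $v_k^\circ=O(k^{-5/4})$. Equation (A.1) then gives $u_k^\circ=O(k^{-5/4})$.

It follows that $\hat T-T$ and $\nabla(\hat S-S)$ are $O(k^{-5/4})$, and the cap on $\tilde S$ is eventually inactive. The total force is then

$$\xi_k=F_k-\nabla(\hat S-S)=O(k^{-5/4}).$$

Using (7) and (A.1) again, we obtain $u_k=O(k^{-5/4})$.

*Residual.* Put $Z_k=k^2y_k$ and $G(Z)=Z/(1+\|Z\|_\infty)$. The map $G$ is odd and Lipschitz, so (3) and (6) give

$$F_k=-k^{-5/4}\bigl[G(Z_k)+O(k^{-1/2})\bigr].$$

Since $P_{\mathcal C}P_{\mathcal G}$ vanishes on $\mathcal G_0$, equation (7) gives $P_{\mathcal C}\nabla v_k=\Lambda F_k+O(k^{-5/2})$. Apply $P_{\mathcal C}\nabla$ to (A.1) over one stage. With $\eta_k=\ell_kk^{-13/4}\sim4k^{-1/4}$, the result is

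$$Z_{k+1}=\frac{k^2}{(k+1)^2}\Bigl[Z_k-\eta_k\Lambda G(Z_k)+O(k^{-1/2}\ln k)\Bigr].$$

If $z\in\mathcal C$ and $\Lambda z=0$, then $P_{\mathcal G}z=0$, and so $(z,y_k)=(z,\nabla u_k)=0$. Thus $Z_k$ lies in the range of $\Lambda$, on which $\Lambda$ is positive definite. As $G(Z_k)$ is a positive multiple of $Z_k$,

$$\|Z_{k+1}\|\le\|Z_k\|-c\,\eta_k\frac{\|Z_k\|}{1+\|Z_k\|}+o(\eta_k).$$

Fix $\varepsilon>0$. For large $k$, the norm falls by a fixed multiple of $\eta_k$ whenever it exceeds $\varepsilon$, and otherwise rises by at most $o(\eta_k)$. Since $\eta_k\to0$ and $\sum\eta_k=\infty$, we conclude that $Z_k\to0$. By (6), $k^2r\to0$.

*Limit law.* By (11), $\langle f_*,v_k\rangle=O(k^{-5/2})$, and its integral up to $t=k^4$ is $O(k^{3/2})$. Equations (10) and (A.1) give

$$k^2\,b\cdot(\hat S-S)=k^{-2}\langle f_*,M_t\rangle+(z_b,Z_k)+O(k^{-1/2}).$$

The predictable quadratic variation of $\langle f_*,M\rangle$ grows at the rate $\sum_{\sigma'}Q(\sigma_s,\sigma')\,a\,[\phi_s(\sigma')-\phi_s(\sigma_s)]^2$. We have $a\to a^*$, $\phi_s\to\mathcal Rf_*$ and $u\to0$, so the time average of this rate tends to $2\|\nabla\mathcal Rf_*\|^2=V_*$. The jumps are bounded, and the martingale central limit theorem [24] completes the proof.

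If $F=0$, the proof of consistency is the same and $\xi_k\in\mathcal G_0$. By (8) and (9), the last step then applies directly to $f_b$, and gives the variance $V_0$.

### C Slow convergence of algorithm 0

*Linearization.* Put $\lambda=1-\mu\in(\frac12,1)$. For the rates (4), the force is $\xi=\theta-\hat\theta$. Equations (5) and (7) give

$$v=Bu+O(|u|^2),\qquad Bu=\mathcal RD\bigl(P_0\nabla u^\circ+y\bigr).$$

The first term of $Bu$ is a level function, and $B$ annihilates level functions. Also, $P_{\mathcal C}\nabla Bu=\Lambda y$. Hence $B^{m+2}u=B\mathcal RD\Lambda^my$ for $m\ge0$. It follows that $\|B^m\|\le C\lambda^m$, and so $\|(t/s)^B\|\le C(t/s)^\lambda$ for $t\ge s$.

Let $z$ be a unit eigenvector of $\Lambda$ with eigenvalue $\lambda$, and set $l(u)=(z,\nabla u)$. Then $l(Bu)=\lambda\, l(u)$. The function $u_*=\mathcal RDz/\lambda$ has $l(u_*)=1$.

*Reaching the slow mode.* For small $\varepsilon$, we claim that there are arbitrarily large $t_0$ at which $|u_{t_0}-\varepsilon u_*|\le\varepsilon^2$ with positive probability.

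The graph of possible steps of the exact chain is connected and has a loop. Hence the marginals of positive symmetric flows on it fill a neighborhood of $\pi$. A rational symmetric flow is realized by an Euler circuit. So there is a closed walk whose visit frequencies are as close as we like to $\pi(1+\varepsilon u_*)$. In the same way, approximating the flow $Q$ gives a closed walk with nearly uniform frequencies that needs no rejections.

Repeat the second walk many times, and then the first walk many more times. Every proposed move has a positive probability of acceptance. While the first walk is repeated, the frequencies within each level stay nearly uniform. Thus $\hat T$ stays near $T$, and the required rejections are possible. The whole path has positive probability, which proves the claim.

*Staying on it.* Start from such a history, and stop if $u$ leaves a small fixed neighborhood of zero. Until then, the rates change by $O(1/t)$ per step, and (A.1) reads

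$$tu_t=t_0u_{t_0}+\int_{t_0}^t(Bu_s+\rho_s)\,ds+W_t,\qquad|\rho_s|\le C|u_s|^2,$$

where $W_t=M_t-M_{t_0}+O(\ln t)$. Fix $\beta\in(\frac12,\lambda)$. By (A.2) and a union bound, if $t_0$ is large then $|W_t|\le t^\beta$ for all these $t$, with probability at least $\frac12$. Variation of constants gives

$$tu_t=W_t+(t/t_0)^B\,t_0u_{t_0}+\int_{t_0}^t(t/s)^B\bigl(\rho_s+BW_s/s\bigr)\,ds.$$

For $x_t=(t/t_0)^\mu u_t$, we obtain

$$|x_t|\le C|u_{t_0}|+e_t,\qquad|l(x_t)-l(u_{t_0})|\le e_t,\qquad e_t=C\sup_{s\le t}|x_s|^2+Ct_0^{\beta-1}.$$

Here we used $\int_{t_0}^\infty(s/t_0)^{-\mu}\,ds/s=1/\mu$.

Take $\varepsilon$ small and then $t_0$ large. By continuity, $|x_t|\le C\varepsilon$ at all times, so the stopping never occurs. Moreover, $l(x_t)=\varepsilon+O(\varepsilon^2)$. By (6), $\|r\|\ge c\,\varepsilon(t/t_0)^{-\mu}$. Since $c\|r\|\le\epsilon_T\le C|u|$, Result 3(a) follows.

### D A model with a random limit

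Take single-spin flips and

$$E=-2(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1)-\sigma_1-2\sigma_2+3\sigma_3.$$

The states $(+++)$ and $(---)$ form the ground level, with $E=-6$. The other six states have the distinct energies $-4,-2,0,4,6,8$.

Suppose all states have been visited. Let $p$ be the fraction of ground-level visits made to $(+++)$, and let $q=1-p$. The entries of $\hat T$ leaving the ground level are $p/3$ and $q/3$, and all other nonzero entries are $1/3$. A move into $(+++)$ is therefore accepted with probability $p$, and a move into $(---)$ with probability $q$. All other moves are accepted.

The value of $p$ is constant between ground-level visits. Let $\alpha$ and $\alpha'$ be the probabilities that the next such visit is to $(---)$, starting from a neighbor of $(+++)$ and of $(---)$, respectively. Then

$$3\alpha=q\alpha+2\alpha',\qquad3\alpha'=q+p\alpha'+2\alpha.$$

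So $\alpha=\kappa q$, where $\kappa=2/(2+pq)$. By symmetry, the opposite passage has probability $\kappa p$.

Let $X_n$ indicate that the $n$th ground-level visit is to $(+++)$. The conditional mean of $X_{n+1}$ is $\kappa_np_n+(1-\kappa_n)X_n$. If $d_{n+1}$ is the deviation from this mean, then

$$p_{n+1}-p_n=\frac{X_{n+1}-p_n}{n+1}=\frac{d_{n+1}}{\kappa_n(n+1)}+\frac{p_nq_n}{2(n+1)}(X_n-X_{n+1}).$$

Sum from $n_0$ onwards. The first terms form a martingale with variance $O(1/n_0)$. By summation by parts, the second terms have a convergent sum of size $O(1/n_0)$. Thus $p_n$ converges almost surely, and $p_\infty-p_{n_0}$ has mean square $O(1/n_0)$.

Every value $p_{n_0}=j/n_0$ with $0<j<n_0$ can be reached, with all states visited, with positive probability. Therefore $p_\infty$ falls in any given open subinterval of $(0,1)$ with positive probability. The correct value is $\frac12$, so Result 3(b) follows.

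### E The exponent for the square lattice

Let $N=L^2$, and let level $k$ consist of the states with $2k$ unsatisfied bonds. A flip changes $k$ by at most 2. Levels 1 and $N-1$ are empty. Constants in this appendix do not depend on $L$.

*Positivity.* Suppose $\xi\in\mathcal K\cap\mathcal G$. Take a state in level $k$ with two adjacent parallel spins that have four and three satisfied bonds. Flipping them in the two possible orders gives

$$\xi_{k,k+1}+\xi_{k+1,k+2}=\xi_{k,k+2}. \tag{E.1}$$

Such a pair exists next to one reversed spin ($k=2$), and next to two adjacent reversed spins ($k=3$). Reversing distant spins of one sublattice raises $k$ in steps of 2, up to $N-O(1)$. Together with the symmetry $k\to N-k$, this gives (E.1) for all $2\le k\le N-4$. Levels 0 and $N$ each have only one adjacent level. Hence $\xi\in\mathcal G_0$, and $\mu>0$.

*Counting contours.* Set $K=\lfloor N^{1/3}\rfloor$, and consider $K-1\le k\le3K+1$. Since $2k<L$, the states of level $k$ correspond two-to-one to the even subgraphs of the dual lattice with $2k$ edges. We call their connected components *contours*, and say that a contour with $2s$ edges has size $s$. Contours of size 2 and 3 are *monomers* and *dimers*. Counting Euler circuits shows that there are at most $16^sN$ contours of size $s$.

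Let $\psi$ be the total size of the contours other than monomers, and $\psi_4$ the total size of those with $s\ge4$. Put

$$U_k=\frac{N^{k/2}}{\Gamma(k/2+1)},\qquad x=\sqrt{2K/N}.$$

Then $Nx^3=O(1)$ and $Nx^4=O(1/K)$. Given the other contours, the $p=(k-\psi)/2$ monomers can be placed in at most $N^p/p!\le U_kx^\psi$ ways. Summing over the other contours without regard to overlap gives

$$\sum_{\sigma\in k}e^{\psi}\le2U_k\exp\Bigl(N\sum_{s\ge3}(16ex)^s\Bigr)\le CU_k,\qquad\sum_{\sigma\in k}\psi_4\le CU_k\,N\sum_{s\ge4}s(16x)^s\le\frac{CU_k}{K}.$$

For a lower bound, use $d=1$ dimer if $k$ is odd and $d=2$ if $k$ is even, together with $p=(k-3d)/2$ monomers. As $k^2=o(N)$, the number of disjoint placements is at least

$$\frac{(N-Ck)^{p+d}}{p!\,d!}\ge c\,U_kN^{-d/2}p^{3d/2}\ge c\,U_k.$$

Hence $n_k$ is within constant factors of $U_k$, and so increases with $k$ in this range. We also obtain

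$$\langle\psi^2\rangle_k\le C,\qquad\langle\psi_4\rangle_k\le C/K. \tag{E.2}$$

A fraction at least $c$ of the states in each level contains both a monomer and a dimer. With $h$ the flat histogram value, it follows that for $K+1\le k\le3K+1$,

$$c_{k-1,k},\;c_{k-2,k}\ge c\,h/N. \tag{E.3}$$

*Trial force.* Let $\chi(k)=\max(0,1-|k-2K|/K)$, and choose

$$\xi_{k-1,k}=3\chi(k),\qquad\xi_{k-2,k}=0,\qquad\phi(\sigma)=\chi(k)\,\psi(\sigma).$$

Consider the triangles $(k,k+1,k+2)$ with even $k$ that lie in $[3K/2,5K/2]$. They share no edges, and the circulation of $\xi$ around each is at least 3. After any element of $\mathcal G_0$ is subtracted, some edge of each triangle still carries a force of magnitude at least 1. By (E.3),

$$\operatorname{dist}(\xi,\mathcal G_0)^2\ge c\,Kh/N. \tag{E.4}$$

To bound $\|\xi-\nabla\phi\|^2$, count each move from an endpoint of higher or equal level $k$. Only $K+1\le k\le3K+1$ contributes, and the move has weight $h/(Nn_k)$. It toggles a dual plaquette with at least two contour edges. There are four cases.

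1. The plaquette is a monomer. Then $k$ drops by 2 and $\psi$ is unchanged, so $|\xi-\nabla\phi|\le2\psi/K$. There are at most $k$ such moves.
2. The plaquette is half of a dimer, which becomes a monomer. Then $k$ drops by 1 and $\psi$ by 3, so $|\xi-\nabla\phi|\le\psi/K$. There are at most $k$ such moves.
3. The plaquette has an edge in a contour of size at least 4. There are at most $4\psi_4$ such moves. The number of monomers changes by at most 4, so $\psi$ changes by at most 10. Since $\psi\le4K$, we have $|\xi-\nabla\phi|\le C$.
4. The plaquette has edges in two different contours. It then has exactly two contour edges, on opposite sides, and the move preserves $k$. An even graph has no bridges, so the two contours merge. The reverse move belongs to case 3, and we count the move from that end.

By (E.2),

$$\|\xi-\nabla\phi\|^2\le\frac{Ch}{N}\sum_{k=K+1}^{3K+1}\Bigl(\frac{\langle\psi^2\rangle_k}{K}+\langle\psi_4\rangle_k\Bigr)\le\frac{Ch}{N}.$$

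Together with (13) and (E.4), this gives $\mu\le C/K\le CL^{-2/3}$, and proves Result 3(c).
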